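\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dimv}{\underline{\dim}}

\begin{document}

\title[An eigenvector proof for nearly representations]{An eigenvector proof of the reducibility of nearly representations of affine preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be an affine quiver with minimal positive imaginary root $\delta$, and suppose $\lambda\cdot\delta=0$. A theorem of Crawley-Boevey, in the form given by Crawley-Boevey and Hubery, says that no nearly representation of $\Pi^\lambda Q$ of dimension vector $m\delta$, with $m>1$, is simple. We give a short proof, valid in every characteristic. After a dimension count, the Auslander--Reiten formula turns the problem into that of finding an eigenvector of one linear operator. The proof uses no induction and no reduction to smaller quivers.
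\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field. Let $Q$ be an affine (extended Dynkin) quiver with vertex set $I$. Every orientation is allowed, as is the quiver consisting of one loop. Let $\delta$ be the minimal positive imaginary root, and let $v$ be a vertex with $\delta_v=1$. All representations are finite-dimensional.

A representation of the double quiver $\bar Q$ is a pair $(X,\xi)$, where $X$ is a representation of $Q$ and $\xi$ consists of a linear map $\xi_a\colon X_j\to X_i$ for each arrow $a\colon i\to j$ of $Q$. Put
\[
\mu(X,\xi)=\sum_{a\in Q}(X_a\xi_a-\xi_aX_a)\in\bigoplus_{i\in I}\End_K(X_i).
\]
An element $\lambda\in K^I$ acts on any $I$-graded vector space, as the scalar $\lambda_i$ at vertex $i$. The modules for the deformed preprojective algebra $\Pi^\lambda Q$ are the pairs with $\mu(X,\xi)=\lambda$. Following \cite{CBH}, call $(X,\xi)$ a \emph{nearly representation} of $\Pi^\lambda Q$ if $\lambda\cdot\dimv X=0$ and
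\[
\mu(X,\xi)=\lambda+c,\qquad\text{where } c_i=0 \text{ for } i\ne v \text{ and } \rank c_v\le1 .
\]
We give a new proof of the main theorem of \cite{CBH}.

\begin{thm}[{\cite[Theorem 1.1]{CBH}}]\label{t:main}
If $\lambda\cdot\delta=0$ and $m>1$, then no nearly representation of $\Pi^\lambda Q$ of dimension vector $m\delta$ is simple.
\end{thm}

\subsection*{Previous proofs}
For the loop, the theorem says that two $m\times m$ matrices whose commutator has rank at most one have a non-zero proper common invariant subspace. This is due to Laffey \cite{L}; see also \cite{G,CLR}. The general case is the last step in Crawley-Boevey's classification of the dimension vectors of simple modules for deformed preprojective algebras \cite{CB}. We know of two proofs.

The original proof \cite[\S\S9--10]{CB} is phrased using a quiver with an extra vertex. It combines general position arguments with a reduction to the loop by means of pseudoflat epimorphisms.

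The proof of Crawley-Boevey and Hubery \cite{CBH} avoids general position. It is an induction on $m$ and on the number of vertices, with separate arguments for $X$ non-regular, $X$ in several tubes, $X$ in one tube, and the loop. The case of one tube requires universal localization, a recollement, and the results of \cite{CBc} on the behaviour of deformed preprojective algebras under pseudoflat epimorphisms and Morita equivalence.

Recent work on the Deligne--Simpson problem concerns the multiplicative analogue. The paper \cite{CBH2} adapts the argument of \cite{CBH}, the paper \cite{S} uses non-abelian Hodge theory, and the short proof in \cite{H} relies on the classification in \cite{CB}.

\subsection*{What is new}
We stay with the given quiver and construct a subrepresentation as the image or kernel of a homomorphism. Suppose that a homogeneous regular simple representation $Y$ of $Q$ has non-zero maps to and from $X$. The ways to make $Y$ a $\Pi^\lambda Q$-module form a line $\eta+t\theta$, with $t\in K$. We show that $(Y,\eta+t\theta)$ has a non-zero map to or from $(X,\xi)$ when $t$ is an eigenvalue of a certain operator on $\Hom(Y,X)$ or $\Hom(X,Y)$. This one argument (Section~\ref{s:proof}) does not depend on how $X$ decomposes, and it includes the matrix theorem.

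Such a $Y$ exists for all but finitely many $X$, and a one-paragraph dimension count (Lemma~\ref{l:count}) lets us avoid the exceptions. So, unlike \cite{CBH}, we do use general position, but we need no description of irreducible components or of their general elements. In return, the induction, the extra vertex, the recollement, universal localization and the results of \cite{CBc} all become unnecessary. The only representation theory used is the textbook material recalled in Section~\ref{s:facts}, on which \cite{CBH} also rests. Section~\ref{s:compl} shows that the same argument gives two further results of \cite{CBH}.

Several ingredients are borrowed. The map $\Phi$ below and its use in dimension counts come from \cite[\S\S3--4]{CB}; see also \cite[\S4]{CBH}. The link between preprojective algebras and the Auslander--Reiten translate is classical; see \cite{R2}. The alternative in Step~1 below is modelled on the ``kernel or image'' proof of the matrix theorem, as presented in \cite[\S2]{CBH}.

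\section{Standard facts}\label{s:facts}

Reversing an arrow $a$ and replacing $(X_a,\xi_a)$ by $(\xi_a,-X_a)$ changes neither $\mu(X,\xi)$ nor the subrepresentations of $(X,\xi)$. We therefore assume that $Q$ either is the loop or has no oriented cycles. The symbols $\Hom$, $\End$ and $\Ext^1$ without subscripts refer to representations of $Q$. We write $D$ for vector space duality, and $\tr u=\sum_i\tr u_i$ for a graded endomorphism $u$.

For representations $M,N$ of $Q$, put
\[
h(M,N)=\bigoplus_{i\in I}\Hom_K(M_i,N_i),\qquad
r(M,N)=\bigoplus_{a\colon i\to j}\Hom_K(M_j,N_i),
\]
and let $E(M,N)$ be the kernel of the linear map
\[
\Phi\colon r(M,N)\to h(M,N),\qquad \Phi(\psi)=\sum_{a\in Q}(N_a\psi_a-\psi_aM_a).
\]
Thus $\mu(X,\xi)=\Phi(\xi)$. When $M=N$, the values of $\Phi$ have trace zero. For homomorphisms $f\colon M'\to M$ and $g\colon N\to N'$, set $(g\psi f)_a=g_i\psi_af_j$, where $a\colon i\to j$. Then
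\begin{equation}\label{e:nat}
\Phi(g\psi f)=g\,\Phi(\psi)f .
\end{equation}

The standard projective resolution of $N$ \cite[\S1]{CBl} gives the exact sequence
\[
0\to\Hom(N,M)\to h(N,M)\xrightarrow{\,d\,}\bigoplus_{a\colon i\to j}\Hom_K(N_i,M_j)\to\Ext^1(N,M)\to0,
\]
with $d(u)_a=u_jN_a-M_au_i$. Since $\tr(u\Phi(\psi))=\sum_a\tr(d(u)_a\psi_a)$, the map $\Phi$ is the transpose of $d$ under the trace pairing. Hence
\begin{equation}\label{e:dual}
\Ima\Phi=\Hom(N,M)^\perp,\qquad E(M,N)\cong D\Ext^1(N,M),
\end{equation}
and the isomorphism is natural in $M$ and $N$.

When $Q$ has no oriented cycles we use the following facts, in which $\tau$ is the Auslander--Reiten translate. See \cite[\S\S6--9]{CBl} or \cite[\S\S2.4, 3.6]{R}.
\begin{enumerate}
\item[(F1)] There are natural isomorphisms
\[
\Hom(\tau^-M,N)\cong D\Ext^1(N,M)\cong\Hom(M,\tau N).
\]
\item[(F2)] Up to isomorphism, all but finitely many indecomposables of a given dimension vector lie in homogeneous tubes. (The others are preprojective, preinjective, or in one of at most three non-homogeneous tubes.)
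\item[(F3)] The indecomposables in a homogeneous tube are $Y[1],Y[2],\dots$, where $\dimv Y[l]=l\delta$ and $\tau Y[l]\cong Y[l]\cong\tau^-Y[l]$. The regular simple $Y=Y[1]$ has $\End(Y)=K$, and is both a subrepresentation and a quotient of every $Y[l]$.
\end{enumerate}
We need them in the following form, which also holds for the loop.

\begin{lem}\label{l:Y}
Fix $m\ge1$. For all but finitely many isomorphism classes of representations $X$ of $Q$ of dimension vector $m\delta$, there are a representation $Y$ of $Q$ and elements $\theta,\theta'\in E(Y,Y)$ such that:
\begin{enumerate}
\item[(a)] $\dimv Y=\delta$ and $\End(Y)=K$;
\item[(b)] $\Hom(Y,X)\ne0$ and $\Hom(X,Y)\neq0$;
\item[(c)] the following linear maps are bijective:
\[
\Hom(Y,X)\to E(Y,X),\ f\mapsto f\theta;\qquad
\Hom(X,Y)\to E(X,Y),\ g\mapsto\theta'g .
\]
\end{enumerate}
\end{lem}

\begin{proof}
If $Q$ is the loop $a$, then $E(M,N)=\Hom(M,N)$. Take $Y=K$, with $a$ acting by an eigenvalue of $X_a$, and $\theta=\theta'=1$.

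Otherwise, by (F2), all but finitely many $X$ have an indecomposable summand in a homogeneous tube. Let $Y$ be the regular simple in that tube. Then (F3) gives (a) and (b). Since $\tau Y\cong Y\cong\tau^-Y$, formula \eqref{e:dual} and (F1) give isomorphisms of functors
\[
\Hom(Y,-)\cong E(Y,-),\qquad \Hom(-,Y)\cong E(-,Y).
\]
Let $\theta$ and $\theta'$ be the respective images of $1_Y$. By naturality these isomorphisms are $f\mapsto f\theta$ and $g\mapsto\theta'g$.
\end{proof}

\section{A dimension count}

Fix an $I$-graded vector space $V$ of dimension vector $m\delta$, with $m\ge1$. Let $R$ be the vector space of representations of $Q$ on $V$. We regard $\mu$ as a morphism $R\times r(V,V)\to h(V,V)$.

\begin{lem}\label{l:count}
Let $U$ be a non-empty open subset of a fibre $F$ of $\mu$. As $(X,\xi)$ runs through $U$, the representation $X$ runs through infinitely many isomorphism classes.
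\end{lem}

\begin{proof}
The Tits form vanishes at $m\delta$, so $R$, $r(V,V)$ and $h(V,V)$ have the same dimension $n$. Since $\mu$ takes values in the hyperplane $\tr=0$, every irreducible component of $F$ has dimension at least $2n-(n-1)$. Thus $\dim U\ge n+1$. Now let $\mathcal O\subseteq R$ be an isomorphism class, and let $e=\dim\End(X)$ for $X\in\mathcal O$. Then $\mathcal O$ is an orbit of $\prod_i\GL(V_i)$ with stabilizer $\Aut(X)$, so $\dim\mathcal O=n-e$. For $X\in\mathcal O$, the linear map $\xi\mapsto\mu(X,\xi)$ has rank $n-e$ by \eqref{e:dual}, so its non-empty fibres have dimension $e$. Hence the part of $F$ lying over $\mathcal O$ has dimension at most $n$. Finitely many such parts cannot cover $U$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Suppose that $(X,\xi)$ is a simple nearly representation on $V$, with $\mu(X,\xi)=\lambda+c$. Every point of $\mu^{-1}(\lambda+c)$ is a nearly representation. The simple ones form an open subset: having a subrepresentation of a given dimension vector is a closed condition, because Grassmannians are projective. By Lemma~\ref{l:count}, we may therefore choose $(X,\xi)$ so that $X$ is not one of the finitely many exceptions in Lemma~\ref{l:Y}. Take $Y,\theta,\theta'$ as in that lemma.

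\medskip\noindent
\textbf{Step 1.} \emph{Either $cf=0$ for all $f\in\Hom(Y,X)$, or $gc=0$ for all $g\in\Hom(X,Y)$.}

For any such $f$ and $g$, formula \eqref{e:nat} gives
\[
gcf=\Phi(g\xi f)-\lambda\, gf .
\]
The right side has trace zero, since $gf\in\End(Y)$ is a scalar and $\lambda\cdot\delta=0$. The left side vanishes at all vertices other than $v$, and $\dim Y_v=1$. Hence $gcf=0$. If $cf\neq0$ for some $f$, then $\Ima(cf)=\Ima c$, because $c$ has rank at most one. In that case $gc=0$ for all $g$.

\medskip\noindent
\textbf{Step 2.} \emph{An eigenvector gives a subrepresentation.}

Since $\End(Y)=K$ and $\lambda\cdot\delta=0$, the element $\lambda\in h(Y,Y)$ is orthogonal to $\End(Y)$. By \eqref{e:dual} there is $\eta\in r(Y,Y)$ with $\Phi(\eta)=\lambda$.

Suppose that the first alternative of Step~1 holds. For every $f\in\Hom(Y,X)$, formula \eqref{e:nat} gives
\[
\Phi(\xi f-f\eta)=(\lambda+c)f-f\lambda=cf=0,
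\]
so $\xi f-f\eta\in E(Y,X)$. By (c), there is a linear operator $T$ on $\Hom(Y,X)$ with
\[
\xi f-f\eta=T(f)\,\theta .
\]
This space is non-zero by (b), so $T$ has an eigenvector $f\ne0$, say $T(f)=tf$. Then
\[
\xi f=f(\eta+t\theta).
\]
Thus $\Ima f$ is a non-zero subrepresentation of $(X,\xi)$. It is proper, since its dimension vector is at most $\delta$ and $m>1$.

Suppose that the second alternative holds. Then $\Phi(g\xi-\eta g)=gc=0$ for every $g\in\Hom(X,Y)$. By (c), we have $g\xi-\eta g=\theta'\,T'(g)$ for a linear operator $T'$ on the non-zero space $\Hom(X,Y)$. An eigenvector $g\neq0$ with eigenvalue $t$ satisfies
\[
g\xi=(\eta+t\theta')g .
\]
Thus $\Ker g$ is a proper subrepresentation of $(X,\xi)$, and it is non-zero since $m>1$.

In both cases $(X,\xi)$ is not simple, a contradiction. \qed

\section{Two complements}\label{s:compl}

The proof of Theorem~\ref{t:main} is complete. The same argument also gives the following two statements, for which \cite{CBH} again uses universal localization.

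\subsection*{Regular subrepresentations {\normalfont(\cite[Theorem 8.1]{CBH})}}
\emph{Let $(X,\xi)$ be a nearly representation as in Theorem~\ref{t:main}, with $X$ regular. Then it has a non-zero proper subrepresentation which is regular as a representation of $Q$.}

For an oriented cycle every representation is regular by convention, and this is Theorem~\ref{t:main}. So let $Q$ have no oriented cycles, and recall that the defect of $M$ is the value $\langle\delta,\dimv M\rangle$ of the Euler form. A representation $X$ of dimension vector $m\delta$ is regular if and only if it has no subrepresentation of positive defect. Its regular subrepresentations are then those of defect zero. Hence the counterexamples in $\mu^{-1}(\lambda+c)$ form an open subset, which we may use in Section~\ref{s:proof} in place of the set of simple representations. The subrepresentation found there is the image or kernel of a map between regular representations, so it is regular \cite[\S8]{CBl}.

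\subsection*{Positive characteristic {\normalfont(\cite[\S9]{CBH})}}
\emph{If $K$ has characteristic $p>0$ and $\lambda$ is arbitrary, then no $\Pi^\lambda Q$-module of dimension vector $m\delta$ with $m>p$ is simple.}

Suppose that one is. Choose a simple $(X,\xi)$ and $Y$ as in Section~\ref{s:proof}, now with $c=0$. Put $Z=Y[p]$; for the loop, take the Jordan block of size $p$ with the same eigenvalue as $Y$. Since $Z$ maps onto $Y$, we have $\Hom(Z,X)\ne0$. The proof of Lemma~\ref{l:Y}(c) applies unchanged to $Z$. As $Z$ is indecomposable, each $u\in\End(Z)$ is a scalar $s$ plus a nilpotent endomorphism, so $\tr(\lambda u)=sp\,\lambda\cdot\delta=0$. By \eqref{e:dual} there is $\eta\in r(Z,Z)$ with $\Phi(\eta)=\lambda$. The first case of Step~2, with $Z$ in place of $Y$, now gives a non-zero subrepresentation of dimension vector at most $p\delta$, a contradiction.

\end{document}
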